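\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Mah}{\mathrm{M}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Irreducibility of the trinomials $x^n+bx^m\pm1$]
{On the irreducibility of the trinomials $x^n+bx^m\pm1$, uniformly in the exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}


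\begin{abstract}
Let $0<m<n$ be coprime, with $n\ge3$, and let $b$ be an integer with $|b|\ge3$.
We prove that only finitely many of the trinomials $x^n+bx^m\pm1$ are reducible
over $\Q$, when $b$, $m$ and $n$ are \emph{all} allowed to vary. This is a
conjecture of Flammang and Voutier, up to a finite set of exceptions.
Irreducibility was known for $n\le\sqrt{3|b|}$, and for $n$ beyond thresholds at
least exponential in $b^2$. The proof compares the power sums of the roots of a
factor, which obey the Gauss congruences, with the Fourier coefficients of a set
of roots of unity, which are conjugate algebraic integers. We then drop the
coprimality condition and reduce the problem, unconditionally, to the case
$n/\gcd(m,n)\ll\log|b|$. The recently announced $abc$ inequality excludes that
case. Together with that inequality, our results show that only finitely many
integers $b$ make $x^n+bx^m+1$ reducible for some $n\ne2m$, as Schinzel predicted
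in 1993.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The family}\label{sec:family}
We consider the trinomials
\[
  x^n+bx^m+c,\qquad 0<m<n,\quad b\in\Z,\quad c=\pm1 ,
\]
and \emph{irreducible} always means irreducible over $\Q$. For $|b|\le2$ they can
have cyclotomic factors, so we take $|b|\ge3$. Perron \cite{Perron} proved that
they are then irreducible if $m=1$ or $m=n-1$. In that case a single root is
separated from the others by the unit circle. For other $m$ there are several
roots on each side, and factors do occur:
\[
  x^8+3x^3-1=(x^3+x-1)(x^5-x^3+x^2+x+1),
\]
and $x^3+x+1$ divides $x^{33}+67x^{11}+1$ \cite{Bremner}.

Two conjectures say that such examples are sporadic. Schinzel \cite{Schinzel1993}
listed the following among the consequences of his conjecture on reducible
trinomials: only finitely many integers $b$ make $x^n+bx^m+1$ reducible for some
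$n\neq2m$. Flammang and Voutier \cite[Conjecture~2]{FV} conjectured that, for
$n\ge3$ and $\gcd(m,n)=1$, the trinomial $x^n+bx^m\pm1$ is irreducible whenever
$|b|\ge5$, and with finitely many exceptions when $|b|=3,4$.

Earlier results cover the two ends of the range of $n$. Flammang and Voutier
\cite[Theorem~1]{FV} prove irreducibility for coprime exponents when
$|b|\ge n^2/3$. At the other end, work of Mikusi\'nski and Schinzel
\cite{MS,Schinzel1965} treats fixed $b$ and large $n$; see also
\cite{FFK,SSS} for fixed $b$ and $m$. The explicit thresholds for $n$ in these
papers are at least exponential in $b^2$. Thus a long interval of degrees was left
open for every large $b$.

\subsection{Results}\label{sec:results}
Our main theorem concerns coprime exponents.

\begin{theoremA}\label{thmA}
Only finitely many trinomials $x^n+bx^m\pm1$ with
\[
  0<m<n,\qquad n\ge3,\qquad \gcd(m,n)=1,\qquad |b|\ge3
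\]
are reducible. In particular there is an absolute constant $b_0$ such that all
those with $|b|\ge b_0$ are irreducible.
\end{theoremA}

When the exponents have a common factor, one must also decide whether a root is a
perfect power in the field it generates.

\begin{theoremA}\label{thmB}
There is an absolute constant $C$ with the following property. Let $0<m<n$ be
coprime, $n\ge3$, $q\ge1$ and $|b|\ge C$. If $x^{qn}+bx^{qm}+1$ is reducible, then
$n\le C\log|b|$, and $q$ has an odd prime factor $p\le C\log|b|$.
\end{theoremA}

The case that remains is excluded by the $abc$ inequality, which we state in
\S\ref{sec:abc}. This gives Schinzel's statement.

\begin{theoremA}[using the $abc$ inequality]\label{thmC}
There is an absolute constant $b_1$ such that $x^n+bx^m+1$ is irreducible for all
$|b|\ge b_1$ and all $0<m<n$ with $n\neq2m$.
\end{theoremA}

Both restrictions in Theorem~\ref{thmC} are needed. For every quadratic unit
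$\theta$ of norm $1$, the trinomial $x^{2m}-(\theta^m+\theta^{-m})x^m+1$ vanishes
at $\theta$. For the constant term $-1$ there is Bremner's identity \cite{Bremner}
\[
  x^6+(4u^4-4u)x^2-1=(x^3+2ux^2+2u^2x+1)(x^3-2ux^2+2u^2x-1).
\]

\begin{remark}\label{rem:status}
Theorems~\ref{thmA} and~\ref{thmB} are unconditional and involve no machine
computation. Besides textbook facts they use Smyth's bound for the Mahler measure
(Lemma~\ref{lem:smyth}). Theorem~\ref{thmC} depends in addition on the $abc$
inequality. A proof of that inequality, with a Lean formalization, has just been
announced in the preprint \cite{abc}. We use the statement once, as a black box,
and we have not checked its proof. A reader who does not wish to rely on
\cite{abc} should read Theorem~\ref{thmC} as a consequence of the $abc$
conjecture. We do not determine the finite set in Theorem~\ref{thmA}, so the value
$b_0=5$ proposed in \cite{FV} remains open.
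\end{remark}

\subsection{The method}\label{sec:method}
Put $k=n-m$. The roots of the trinomial lie close to the $k$-th roots of $-b$ and
to the $m$-th roots of $-c/b$. A factor $g$ therefore selects two sets of roots of
unity. The Fourier coefficients of these sets are close, after scaling, to the
power sums $P_r$ of the roots of $g$.

An energy inequality shows that $P_r$ is about $\sqrt n$ in size, up to the same
scaling. This already confines a reducible trinomial to the range
$|b|^{2/3-o(1)}\le n\ll|b|^5$. In that range we use two properties of $P_r$. The
Gauss congruences show that, for most $r$, the value $P_r$ depends only on the
divisors of $r$ below about $\sqrt n$. So $P_r$ has the same typical size on
different intervals. Complex conjugation, on the other hand, makes $P_r$ smaller
than $P_{k-r}$ by a power of $|b|$. Playing these against each other, we find that
most of the Fourier coefficients are smaller than any fixed power of $|b|^{-1}$.
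They are conjugate algebraic integers, so the ones we need are zero. This is
incompatible with $g(0)=\pm1$.

\subsection{Relation to known constructions}\label{sec:known}
Comparing the sizes of the roots with the constant term of a factor
(Lemma~\ref{lem:norm}) is the usual source of criteria such as
\cite[Theorem~1]{FV}. The proof of the energy inequality follows the
regularization method of Favre and Rivera-Letelier \cite{FRL}. The idea of forcing
two power sums to be equal because they are small and congruent modulo a prime
goes back to work on the Schinzel--Zassenhaus problem, notably Dobrowolski's
\cite{Dobrowolski}. The congruence modulo $4$ in Lemma~\ref{lem:square} is the one
used by Dimitrov \cite{Dimitrov}. Louboutin \cite{Louboutin} used the $abc$
conjecture to show that explicit units in a family of cubic fields are
fundamental, and \S\ref{sec:abc} is an argument of the same kind.

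\subsection{Outline}\label{sec:outline}
\S\ref{sec:setup} describes the roots and the power sums, and \S\ref{sec:energy}
proves the energy inequality. \S\ref{sec:range} bounds $n$ above and below by
powers of $|b|$. \S\ref{sec:middle} treats the degrees in between and completes
the proof of Theorem~\ref{thmA}. Theorems~\ref{thmB} and~\ref{thmC} are proved in
\S\ref{sec:powers} and \S\ref{sec:abc}.

\section{Setup}\label{sec:setup}

\subsection*{Conventions}
From now on
\[
  f(x)=x^n+bx^m+c,\qquad c=\pm1,\quad |b|\ge3,\quad n\ge3,\quad\gcd(m,n)=1,
\]
and we put
\[
  k=n-m,\qquad L=\log|b|,\qquad \En=n\log(n|b|).
\]
Note that $k\neq m$. Implied constants are absolute, except in \S\ref{sec:middle}.
We write $\mu$, $\tau$ and $\varphi$ for the M\"obius, divisor and Euler functions,
and $\Mah(h)$ for the Mahler measure of a polynomial $h$. The letters $\ell$ and
$p$ denote primes.

If $h\in\Z[x]$ is monic and $h(0)=\pm1$, let $h^\vee$ be the monic polynomial whose
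roots are the inverses of those of $h$. Then $f^\vee=x^n+bcx^k+c$ has the same
shape as $f$, with $m$ and $k$ interchanged. We assume $k>m$ only where we say so.
We shall also use the formula \cite{GD}
\begin{equation}\label{eq:disc}
  |\disc f|=\bigl|\,n^n\pm m^mk^k|b|^n\,\bigr|\le 2n^n|b|^n .
\end{equation}

\subsection{The roots}

\begin{lemma}\label{lem:roots}
\begin{enumerate}
\item $f$ has $k$ roots with $|b|-1<|x|^k<|b|+1$, called \emph{large}, and $m$
  roots with $|b|-1<|x|^{-m}<|b|+1$, called \emph{small}. In particular
  $\Mah(f)<|b|+1$.
\item No root satisfies $m/(2k)\le|x|^n\le2m/k$, and all roots are simple.
\item If $x$ is a root of $f$, then $1/x$ is not.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rouch\'e's theorem, $m$ roots lie inside the unit circle and $k$ lie outside.
For the latter, $|x^k+b|=|x|^{-m}<1$. The same argument for $f^\vee$ completes (i).

A large root has $|x|^n>2^{n/k}>2m/k$, and likewise a small root has
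$|x|^{-n}>2k/m$. A multiple root would be a zero of $xf'-mf=kx^n-mc$. This proves
(ii). A common root of $f$ and $f^\vee$ would be a zero of
$f-f^\vee=b(x^m-cx^k)$, and so would have absolute value $1$.
\end{proof}

\begin{lemma}[Smyth \cite{Smyth}]\label{lem:smyth}
Let $\theta\neq0$ be an algebraic integer that is not conjugate to $1/\theta$. Then
its minimal polynomial has Mahler measure greater than $1.32$.
\end{lemma}

Let $g\in\Z[x]$ be a monic factor of $f$, of degree $d$; thus $g(0)=\pm1$. Put
\[
  u(x)=\log|1+cx^{-m}/b|\quad(x\text{ large}),\qquad
  u(x)=\log|1+x^k/b|\quad(x\text{ small}),
\]
and
\[
  U(g)=k\sum_{\substack{g(x)=0\\ x\text{ small}}}u(x)
       \;-\;m\sum_{\substack{g(x)=0\\ x\text{ large}}}u(x).
\]

\begin{lemma}\label{lem:norm}
$U(f)=0$, and $|U(g)|\ge L$ if $0<d<n$.
\end{lemma}

\begin{proof}
We have $\log|x|=(L+u(x))/k$ for a large root and $\log|x|=-(L+u(x))/m$ for a small
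one. Suppose that $g$ has $i$ small and $j$ large roots. Since $|g(0)|=1$, summing
over them gives $U(g)=(mj-ki)L$. As $\gcd(m,k)=1$, the integer $mj-ki$ vanishes
only for $(i,j)=(0,0)$ and $(i,j)=(m,k)$.
\end{proof}

\subsection{Power sums}
For $r\in\Z$ let $P_r\in\Z$ be the sum of the $r$-th powers of the roots of $g$.
For $r\ge1$ put
\[
  a_r=\sum_{s\mid r}\mu(r/s)P_s,\qquad\text{so that}\qquad P_r=\sum_{s\mid r}a_s .
\]
The following classical congruences hold for every monic polynomial in $\Z[x]$.

\begin{lemma}[Gauss congruences]\label{lem:gauss}
$r\mid a_r$, and $P_{r\ell}\equiv P_r\pmod{\ell^{1+v_\ell(r)}}$, for all $r\ge1$
and all primes $\ell$.
\end{lemma}

\begin{proof}
The series $\prod_{g(x)=0}(1-xz)$ lies in $1+z\Z[[z]]$, so it equals
$\prod_{r\ge1}(1-z^r)^{e_r}$ with $e_r\in\Z$. Logarithmic differentiation gives
$a_r=re_r$. Every divisor of $r\ell$ that does not divide $r$ is a multiple of
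$\ell^{1+v_\ell(r)}$.
\end{proof}

\subsection{Fourier coefficients}\label{sec:fourier}
In this subsection $|b|\ge32$. Put $\varrho=|b|^{1/k}$ and $\sigma=-\sgn b$.

\begin{lemma}\label{lem:param}
There is a function $\Phi(z)=\sum_{j\ge1}\Phi_jz^j$ with real coefficients,
holomorphic and bounded by $k/(2n)$ on $|z|\le k/(16n)$, such that the large roots
of $f$ are the $k$ numbers
\[
  x_\zeta=\varrho\zeta\,\exp\bigl(\Phi((\varrho\zeta)^{-n})/k\bigr),
  \qquad \zeta^k=\sigma .
\]
Moreover $u(x_\zeta)=\operatorname{Re}\Phi((\varrho\zeta)^{-n})$.
\end{lemma}

\begin{proof}
Put $\Lambda=n/k$. For $|z|\le1/(16\Lambda)$, the map
$w\mapsto-\log(1+cze^{-\Lambda w})$ is a contraction of the disc
$|w|\le1/(2\Lambda)$ into itself. Let $\Phi(z)$ be its fixed point. Since
$\Lambda\ge1$,
\begin{equation}\label{eq:ratio}
  16\Lambda\varrho^{-n}=16\Lambda|b|^{-\Lambda}\le16/|b|\le\tfrac12 ,
\end{equation}
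so $x_\zeta$ is defined. With $z=(\varrho\zeta)^{-n}$ we have
$x_\zeta^k=-be^{\Phi(z)}$ and
$1+cx_\zeta^{-n}=1+cze^{-\Lambda\Phi(z)}=e^{-\Phi(z)}$. Hence
$x_\zeta^k(1+cx_\zeta^{-n})=-b$, and $x_\zeta$ is a large root with the stated
value of $u$. The $x_\zeta$ are distinct because $|\Phi|\le\frac12$.
\end{proof}

Let $T$ be the set of $\zeta$ with $g(x_\zeta)=0$, and put
$t_r=\sum_{\zeta\in T}\zeta^r$. As $\overline{x_\zeta}=x_{\bar\zeta}$, the set $T$
is stable under complex conjugation. So $t_r$ is real, and
\begin{equation}\label{eq:tr}
  t_{-r}=t_r,\qquad t_{r+k}=\sigma t_r,\qquad |t_r|\le k,\qquad
  \sum_{r=1}^{k}t_r^2=k\,\#T\le k^2 .
\end{equation}
For $|r|\le n$ the function $\exp(r\Phi/k)$ is bounded by $2$. We expand it in
powers of $z$ and use Cauchy's estimates and \eqref{eq:ratio}. This gives
$\sum_{\zeta\in T}x_\zeta^r=\varrho^r(t_r+E_r)$, where
\begin{equation}\label{eq:Er}
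  |E_r|\le2\sum_{j\ge1}(16/|b|)^j\,|t_{r-jn}| .
\end{equation}
Let $\varrho'=|b|^{1/m}$, $t'_r$ and $E'_r$ be the same objects for the pair
$(f^\vee,g^\vee)$, whose power sums are the $P_{-r}$. Then, for $|r|\le n$,
\begin{equation}\label{eq:Pr}
  P_r=\varrho^r(t_r+E_r)+Q_r,\qquad Q_r=(\varrho')^{-r}(t'_r+E'_{-r}),
\end{equation}
where $Q_r$ is the contribution of the small roots. Since $t_{k-r}=\sigma t_r$, we
obtain, for $0\le r\le k/2$,
\begin{equation}\label{eq:reflect}
  \bigl|P_r-\sigma\varrho^{2r-k}P_{k-r}\bigr|
  \le|b|^{1/2}\bigl(|E_r|+|E_{k-r}|\bigr)+|Q_r|+|Q_{k-r}| .
\end{equation}

\section{The energy inequality}\label{sec:energy}

Here $|b|\ge3$ again, and $s$ is a nonzero integer, of either sign, that divides
$m$ or $n$. We first show that the $s$-th powers of the roots are well separated
at every place.

\begin{lemma}\label{lem:sep}
Let $x\neq x'$ be roots of $f$, and put $\gamma=x'/x$.
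\begin{enumerate}
\item $\gamma^s-1$ divides $b(\gamma-1)$ in the ring of algebraic integers.
\item $|\gamma^s-1|\ge\min(1,|x|^n)/(200n^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The equations $f(x)=f(\gamma x)=0$ give
\begin{equation}\label{eq:gamma}
  x^k(\gamma^n-1)=-b(\gamma^m-1),\qquad
  x^n\gamma^m(\gamma^k-1)=c(\gamma^m-1).
\end{equation}
The numbers $x$ and $\gamma$ are units. By the second equation, $\gamma^m-1$ and
$\gamma^k-1$ generate the same ideal. As $\gcd(m,k)=1$, this ideal is
$(\gamma-1)$. By the first equation, $(\gamma^n-1)=(b)(\gamma-1)$. This proves (i).

For (ii) we may assume $|\gamma^s-1|<1/(200n^2)$. Then $\gamma=\omega e^z$ with
$\omega^s=1$ and $|z|\le2|\gamma^s-1|$, and
$|e^{jz}-1|\le2n|z|\le1/(50n)$ for $1\le j\le n$. If $\omega=1$, then $z\neq0$, and
the second equation in \eqref{eq:gamma} gives $m/(2k)\le|x|^n\le2m/k$. This
contradicts Lemma~\ref{lem:roots}(ii). So $\omega\neq1$. Recall that a root of
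unity of order between $2$ and $n$ has distance at least $4/n$ from $1$.

If $s\mid n$, then $\omega^m\neq1$. So $|\gamma^m-1|\ge3/n$, while
$|\gamma^n-1|\le1/(50n)$. As $|x|^k\le2|b|$, this contradicts the first equation.
If $s\mid m$, then $\omega^k\ne1$. So $|\gamma^k-1|\ge3/n$, while
$|\gamma^m|\ge\frac12$ and $|\gamma^m-1|\le2n|z|$. The second equation now gives
$|z|\ge|x|^n/(2n^2)$, which implies (ii).
\end{proof}

For a root $x$ of $f$, let $B_x$ be the closed disc with center $x^s$ and radius
\[
  \rho_x=|x|^s\min(1,|x|^n)/(500n^2).
\]
These discs are disjoint, by Lemma~\ref{lem:sep}(ii). Put $\psi(x)=1-d/n$ if
$g(x)=0$, and $\psi(x)=-d/n$ otherwise. The function $\psi$ is Galois invariant,
$|\psi|\le1$, and $\sum_x\psi(x)=0$.

\begin{proposition}\label{prop:energy}
Let $z_0\in\C$, $R>0$, and let $X$ be a set of roots of $f$. Suppose that $B_x$
lies in $|z-z_0|\le R$ for $x\in X$, and in $|z-z_0|\ge2R$ for the other roots.
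Then
\[
  \sum_{j\ge1}\frac1{jR^{2j}}
  \Bigl|\sum_{x\in X}\psi(x)(x^s-z_0)^j\Bigr|^2\ll\En .
\]
\end{proposition}

\begin{proof}
Let $\Omega$ be the signed measure that spreads the mass $\psi(x)$ uniformly over
the boundary of $B_x$, for each root $x$. As the discs are disjoint, its energy is
\begin{equation}\label{eq:I}
  I=-\iint\log|z-w|\,d\Omega(z)\,d\Omega(w)
   =\sum_x\psi(x)^2\log\frac1{\rho_x}-\Sigma_\infty ,
\end{equation}
where, for a place $v$ of $\Q$ extended in any way to $\overline\Q$,
\[
  \Sigma_v=\sum_{x\neq x'}\psi(x)\psi(x')\log|x^s-x'^s|_v .
\]
Since $\sum_x\bigl|\log|x|\bigr|=2\log\Mah(f)$ and $|s|\le n$, the sum over $x$ in
\eqref{eq:I} is at most $O(\En)$.

By the Galois invariance of $\psi$, the number $\Sigma_v$ does not depend on the
extension of $v$. The product formula therefore gives
$-\Sigma_\infty=\sum_\ell\Sigma_\ell$. Fix a prime $\ell$. Put
$w(x,x')=-\log|x^s-x'^s|_\ell\ge0$ for $x\ne x'$, and
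$w(x,x)=\max_{x'\neq x}w(x,x')$. For each $y\ge0$, the condition $w(x,x')>y$ is an
equivalence relation on the set of $x$ with $w(x,x)>y$. Integrating over $y$, we
see that the matrix $(w(x,x'))$ is positive semidefinite. Hence, by
Lemma~\ref{lem:sep}(i),
\[
  \Sigma_\ell\le\sum_xw(x,x)
  \le-n\log|b|_\ell-\sum_{x\neq x'}\log|x-x'|_\ell .
\]
Summing over $\ell$ and using \eqref{eq:disc}, we get
$-\Sigma_\infty\le nL+\log|\disc f|\ll\En$. So $I\le O(\En)$.

The measure $\Omega$ has total mass zero, so Green's formula gives
\[
  I=\frac1{2\pi}\int_\C|F(z)|^2\,dA(z),\qquad F(z)=\int\frac{d\Omega(w)}{z-w},
\]
where $dA$ is the area measure. On the annulus $R<|z-z_0|<2R$ the function $F$ is
holomorphic. By the mean value property, the coefficient of $(z-z_0)^{-j-1}$ in its
Laurent series is $m_j=\sum_{x\in X}\psi(x)(x^s-z_0)^j$. Integration over the
annulus alone gives $I\ge\sum_{j\ge1}|m_j|^2(1-4^{-j})/(2jR^{2j})$.
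\end{proof}

\begin{corollary}\label{cor:energy}
\begin{enumerate}
\item $\sum_{1\le r<k}P_r^2\,|b|^{-2r/k}/r\ll\En$.
\item If $0<s<k$ and $s$ divides $m$ or $n$, then $|P_s|\ll|b|\sqrt\En$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $0<r<k$ the $r$-th power sum of the roots of $f$ vanishes, so
$P_r=\sum_x\psi(x)x^r$. Apply Proposition~\ref{prop:energy} with $z_0=0$ and with
$X$ the set of all roots. For (i) take $s=1$ and $R=(|b|+1)^{1/k}(1+1/n)$, so that
$R^r\ll|b|^{r/k}$ for $r<k$. For (ii) take $R=2(|b|+1)$ and keep the term $j=1$.
\end{proof}

\section{The range of the degree}\label{sec:range}

In this section $f$ is reducible and $k>m$. The second condition can always be
arranged by passing to $f^\vee$.

\begin{proposition}\label{prop:upper}
$n\ll|b|^5$.
\end{proposition}

\begin{proof}
Let $g$ be an irreducible factor of degree $d\le n/2$. By Lemmas~\ref{lem:roots}
and~\ref{lem:smyth}, $1.32<\Mah(g)\le(|b|+1)^{d/k}$. Hence $d\gg n/L$.

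Summing $f(x)=0$ over the roots of $g$ gives $P_n=-bP_m-cd$. So the congruence
$n\mid a_n$ reads
\[
  cd\equiv-bP_m+\sum_{s\mid n,\ s<n}\mu(n/s)P_s\pmod n .
\]
As $0<d\le n/2$, the right-hand side has absolute value at least $d$. All indices
on that side are less than $k$, so Corollary~\ref{cor:energy}(ii) gives
$d\ll b^2\tau(n)\sqrt\En$. Therefore $n\ll b^4L^2\tau(n)^2\log(n|b|)$, and the
divisor bound finishes the proof.
\end{proof}

\begin{proposition}\label{prop:lower}
If $|b|\ge32$, then $|b|^{1+m/k}\ll n\sqrt\En$.
\end{proposition}

\begin{proof}
Let $0<d<n$. By Lemma~\ref{lem:norm},
\begin{equation}\label{eq:Upsi}
  L\le\Bigl|U(g)-\frac dn\,U(f)\Bigr|
  \le n\Bigl|\sum_{x\text{ small}}\psi(x)u(x)\Bigr|
    +n\Bigl|\sum_{x\text{ large}}\psi(x)u(x)\Bigr| ,
\end{equation}
where $x$ runs over the roots of $f$. Take $s=-m$ and $R=2|b|^{-m/k}<2$, and write
$y=x^{-m}$. For a large root,
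\[
  |y|<(|b|-1)^{-m/k},\qquad u(x)=\log|1+cy/b| .
\]
For a small root,
\[
  |y+bc|=|x|^k<(|b|-1)^{-1},\qquad u(x)=\log|1-c(y+bc)/b| .
\]
So the discs $B_x$ lie within distance $R$ of $0$ and of $-bc$ respectively, and
Proposition~\ref{prop:energy} applies to each of the two groups of roots. It bounds
the $j$-th moment of each group by $O(R^j\sqrt{j\En})$. Expanding the logarithms,
we find that both sums in \eqref{eq:Upsi} are $O(\sqrt\En\,R/|b|)$.
\end{proof}

\section{The intermediate degrees}\label{sec:middle}

Suppose that Theorem~\ref{thmA} is false. By Proposition~\ref{prop:upper}, there
is then a sequence of pairs $(f,g)$ with $k>m$, $0<d<n$ and $|b|\to\infty$. After
passing to a subsequence, we may assume that
\[
  \frac{\log n}{L}\to\nu,\qquad \frac km\to\lambda\in[1,\infty].
\]
Propositions~\ref{prop:upper} and~\ref{prop:lower} give
\begin{equation}\label{eq:nu}
  \frac23\Bigl(1+\frac1\lambda\Bigr)\le\nu\le5 .
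\end{equation}
Every statement in this section refers to the sequence and is meant for all its
sufficiently late members. Implied constants may depend on the sequence. We shall
often use that $L$, $\En/n$ and $\max_{r\le n}\tau(r)$ are $|b|^{o(1)}$.

\subsection{Typical sizes}
We distinguish two cases and fix two constants in each:
\[
  \begin{array}{llll}
  \text{Case I:} & \lambda<\infty, & \kappa=\tfrac23, & \eta=1/(10\lambda);\\[3pt]
  \text{Case II:} & \lambda=\infty, & \kappa=\tfrac35, & \eta=1/10 .
  \end{array}
\]
In both cases $\kappa<\nu$, by \eqref{eq:nu}. In Case I we call both $(f,g)$ and
$(f^\vee,g^\vee)$ \emph{sides}; in Case II the only side is $(f,g)$. The
definitions and lemmas below apply to each side. We write them in the notation of
$(f,g)$, and their proofs use $k\asymp n$ but not $k>m$.

A set of integers, depending on the member of the sequence, is \emph{negligible} if
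it has at most $n|b|^{-\beta}$ elements for some fixed $\beta>0$. A set
$\mathcal X$ of positive integers is \emph{thin} if
$\sum_{s\in\mathcal X}1/s\le|b|^{-\beta}$ for some fixed $\beta>0$. The integers in
$[1,n]$ having a divisor in a given thin set form a negligible set. We write
\[
  z_r\preceq Z_r\quad\text{on }J
\]
if, for every $\epsilon>0$, the set of integers $r\in J$ with
$|z_r|>Z_r|b|^\epsilon$ is negligible. A bounded number of such estimates may be
added or multiplied.

Put
\[
  D=n^{1/2}|b|^{\eta/2},\qquad \Gamma_r=\sum_{s\mid r,\ s\le D}a_s .
\]
Let $\mathsf G(w)$ be the following statement: for every $\epsilon>0$, the set of
positive $s\le D$ with $|P_s|>|b|^{w+\epsilon}$ is thin. Since
$|\Gamma_r|\le\tau(r)^2\max_{s\mid r,\,s\le D}|P_s|$,
\begin{equation}\label{eq:Gamma}
  \mathsf G(w)\quad\text{implies}\quad\Gamma_r\preceq|b|^w\ \text{ on }[1,n].
\end{equation}
A \emph{central interval} is an interval $[\alpha k,(1-\alpha)k]$ with $\alpha$
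fixed and $0.4<\alpha<0.5$. Let $\mathsf H(w)$ be the statement that, on each side,
$\mathsf G(w)$ holds and
\[
  t_r\preceq|b|^w\quad
  \begin{cases}
    \text{on }[1,k] & \text{in Case I},\\
    \text{on every central interval} & \text{in Case II}.
  \end{cases}
\]
Our aim is to prove $\mathsf H(w)$ for every real $w$.

\begin{lemma}\label{lem:errors}
\begin{enumerate}
\item $\mathsf H(\nu/2)$ holds. On $[k/3,2k/3]$ we have $t_r\preceq|b|^{\nu/2}$,
  $E_r\preceq|b|^{\nu/2-1}$ and $Q_r\preceq|b|^{\nu/2}$.
\item Assume $\mathsf H(w)$. Then $E_r\preceq|b|^{w-1}$ and
  $Q_r\preceq|b|^{w-\eta}$ on every central interval. In Case I the bound for
  $E_r$ holds on $[-n,n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:tr} and Chebyshev's inequality, $t_r\preceq|b|^{\nu/2}$ on $[1,k]$.
Since $\varrho^D\to1$, Corollary~\ref{cor:energy}(i) gives
$\sum_{s\le D}P_s^2/s\ll\En$, which implies $\mathsf G(\nu/2)$.

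For any fixed $w$ there is a fixed $j_0$ such that the terms with $j>j_0$ in
\eqref{eq:Er} contribute at most $|b|^{w-1}$. The sequence $|t_r|$ has period
$k\asymp n$. So a bound $t_r\preceq|b|^w$ on $[1,k]$ gives $E_r\preceq|b|^{w-1}$ on
$[-n,n]$. In Case II we have $|t_{r-jn}|=|t_{r-jm}|$ and $j_0m=o(k)$. So the bound
for $t_r$ on one central interval gives the bound for $E_r$ on any smaller one.

Finally let $k/3\le r\le k$. In Case I we have
$(\varrho')^{-r}\le|b|^{-k/(3m)}\le|b|^{-\eta}$ on each side. So the bounds for
$Q_r$ follow from \eqref{eq:Pr} and the bounds for $t_r$ and $E_r$ on the other
side. In Case II, $|Q_r|\le m(|b|-1)^{-k/(3m)}$, which is smaller than any fixed
power of $|b|^{-1}$.
\end{proof}

\subsection{The large divisors}
We show next that the divisors above $D$ rarely contribute to $P_r$.

\begin{proposition}\label{prop:sparse}
$P_r=\Gamma_r$ for all $r$ in $[1,\kappa k/2]\cup[(1-\kappa)k,\kappa k]$ outside a
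negligible set.
\end{proposition}

\begin{proof}
\emph{Step 1.} Let $D\le N\le\kappa k/2$. By the Cauchy--Schwarz inequality and
Corollary~\ref{cor:energy}(i),
\[
  \sum_{r\le N}a_r^2\le|b|^{o(1)}N\sum_{s\le N}\frac{P_s^2}s
  \le|b|^{o(1)}Nn\varrho^{2N}.
\]
A nonzero $a_r$ has $|a_r|\ge r$, by Lemma~\ref{lem:gauss}. Hence
\[
  \sum_{\substack{N/2<r\le N\\ a_r\neq0}}\frac1r
  \le|b|^{o(1)}\,\frac{n\varrho^{2N}}{N^2}.
\]
The right-hand side is at most $|b|^{-\eta+o(1)}$ if $N\le k/L$, and at most
$|b|^{\kappa-\nu+o(1)}$ if $N>k/L$. There are $O(L)$ dyadic ranges, so the set of
$s\in(D,\kappa k/2]$ with $a_s\neq0$ is thin. Discard the $r$ that have a divisor
in this set. For the remaining $r$,
\begin{equation}\label{eq:step1}
  P_r=\Gamma_r\quad(r\le\kappa k/2),\qquad
  P_r=\Gamma_r+a_r\quad(\kappa k/2<r\le\kappa k).
\end{equation}

\emph{Step 2.} We have $(1-\kappa)k\ge\kappa k/2$. So it remains to prove that
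$a_r=a_{k-r}=0$ for all $r\in J=[(1-\kappa)k,k/2]$ outside a negligible set. By
\eqref{eq:Pr}, \eqref{eq:reflect}, \eqref{eq:Gamma}, \eqref{eq:step1} and
Lemma~\ref{lem:errors}(i), we have on $J$
\[
  a_r\preceq\varrho^r|b|^{\nu/2},\qquad
  a_{k-r}\preceq\varrho^{k-r}|b|^{\nu/2},\qquad
  a_r-\sigma\varrho^{2r-k}a_{k-r}\preceq|b|^{\nu/2}.
\]
Fix a small $\epsilon>0$, and put
\[
  \delta=n^{-1/2}|b|^\epsilon,\qquad W(r)=\varrho^{2r-k}\,\frac{k-r}r .
\]
For $r\in J$ outside a negligible set, the nonnegative integers $e=|a_r|/r$ and
$e'=|a_{k-r}|/(k-r)$ then satisfy
\begin{equation}\label{eq:ee}
  e\le\varrho^r\delta,\qquad e'\le\varrho^{k-r}\delta,\qquad
  |e-W(r)e'|\le\delta .
\end{equation}
Here $\delta\to0$. Also $W(r)\ge|b|^{1-2\kappa}>\delta$, because
$2\kappa-1\le\kappa/2<\nu/2$. So $e$ and $e'$ are both zero or both positive.

Suppose that they are positive. By \eqref{eq:ee},
\[
  ee'\le|b|\delta^2,\qquad e'\le|b|^\kappa\delta,\qquad
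  \bigl|\log W(r)-\log(e/e')\bigr|\le2\delta/e .
\]
On $J$ the derivative of $\log W$ is at least $(2L-5)/k\ge1/k$. So a given pair
$(e,e')$ arises from at most $1+4k\delta/e$ values of $r$. Summing over the pairs,
we find that the number of such $r$ is
\[
  \ll L\bigl(|b|\delta^2+k|b|^\kappa\delta^2\bigr)
  \le|b|^{2\epsilon+o(1)}\bigl(|b|^{1-\nu}+|b|^\kappa\bigr).
\]
As $1-\nu<\kappa<\nu$, these $r$ form a negligible set if $\epsilon$ is small
enough.
\end{proof}

\subsection{The small divisors}
In the other direction, the values of $P_r$ on one interval control the $P_s$ with
$s\le D$. Put $J_0=[0.42k,0.45k]$.

\begin{lemma}\label{lem:transfer}
Let $w\le\nu/2-\eta$. If $P_r\preceq|b|^w$ on $J_0$, then $\mathsf G(w)$ holds.
\end{lemma}

\begin{proof}
It is enough to consider $0<\epsilon<\eta/4$. Put $V=|b|^{w+\epsilon}$, and let
$\mathcal X$ be the set of positive $s\le D$ with $|P_s|>V$. Note that
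$k/D=|b|^{(\nu-\eta)/2+o(1)}$ and $(\nu-\eta)/2>\frac14$.

Fix $s\in\mathcal X$. By the prime number theorem there are $\gg k/(sL)$ primes
$\ell$ with $s\ell\in J_0$, and all of them exceed $|b|^{1/4}$. Suppose that
$|P_{s\ell}|\le V$ for such a prime. By Lemma~\ref{lem:gauss}, $\ell$ then divides
$P_s-v$ for some integer $v$ with $|v|\le V$. Each of these differences is nonzero
and of size $|b|^{O(1)}$, so it has $O(1)$ prime factors above $|b|^{1/4}$. Thus
only $O(V+1)=o(k/(DL))$ of the primes $\ell$ have $|P_{s\ell}|\le V$, and
$\gg k/(sL)$ of them have $|P_{s\ell}|>V$.

Each $r\in J_0$ can be written in $O(1)$ ways as $s\ell$ with $\ell>|b|^{1/4}$.
Therefore
\[
  \frac kL\sum_{s\in\mathcal X}\frac1s\ll\#\{r\in J_0:|P_r|>V\}.
\]
The set on the right is negligible, so $\mathcal X$ is thin.
\end{proof}

\subsection{The descent}

\begin{proposition}\label{prop:descent}
$\mathsf H(w)$ holds for every real $w$.
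\end{proposition}

\begin{proof}
By Lemma~\ref{lem:errors}(i), it suffices to deduce $\mathsf H(w-\eta)$ from
$\mathsf H(w)$ when $w\le\nu/2$.

Consider either side. If $r\in J_0$, then $k-r\in[0.55k,0.58k]$ and
$\varrho^{2r-k}\le|b|^{-1/10}$. Proposition~\ref{prop:sparse} and \eqref{eq:Gamma}
give $P_{k-r}\preceq|b|^w$ on $J_0$. By \eqref{eq:reflect} and
Lemma~\ref{lem:errors}(ii), it follows that $P_r\preceq|b|^{w-\eta}$ on $J_0$. So
$\mathsf G(w-\eta)$ holds, by Lemma~\ref{lem:transfer}. Using
Proposition~\ref{prop:sparse} and \eqref{eq:Gamma} once more, we get
\begin{equation}\label{eq:Psmall}
  P_r\preceq|b|^{w-\eta}\quad\text{on }[1,\kappa k/2]\cup[(1-\kappa)k,\kappa k].
\end{equation}
It remains to bound the Fourier coefficients.

In Case II the set in \eqref{eq:Psmall} contains every central interval. On such an
interval, Lemma~\ref{lem:errors}(ii) gives
$t_r=\varrho^{-r}(P_r-Q_r)-E_r\preceq|b|^{w-\eta}$.

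In Case I the set in \eqref{eq:Psmall} is $[1,2k/3]$. We return to the original
notation, with $k>m$, and put $q_r=(\varrho\varrho')^{-r}$. Apply \eqref{eq:Pr},
\eqref{eq:Psmall} and Lemma~\ref{lem:errors}(ii) on both sides. This gives
\begin{align*}
  t_r+q_rt'_r&\preceq|b|^{w-\eta}\quad\text{on }[1,k/2],\\
  q_rt_r+t'_r&\preceq|b|^{w-\eta}\quad\text{on }[1,m/2].
\end{align*}
On $[1,m/2]$ the determinant of this system is
$1-q_r^2\ge1-e^{-r/n}\ge r/(2n)$. For each $\epsilon>0$ the positive integers
$r\le2n|b|^{-\epsilon}$ form a negligible set, so $(1-q_r^2)^{-1}\preceq1$. Hence
$t_r\preceq|b|^{w-\eta}$ and $t'_r\preceq|b|^{w-\eta}$ on $[1,m/2]$. On
$[m/2,k/2]$ we have $q_r\le|b|^{-1/2}$, and $t'_r\preceq|b|^w$ by $\mathsf H(w)$
and periodicity. So the first estimate alone gives $t_r\preceq|b|^{w-\eta}$ there.
By \eqref{eq:tr}, the bounds extend to $[1,k]$ and to $[1,m]$.
\end{proof}

Proposition~\ref{prop:descent} says nothing about any particular frequency. Galois
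conjugation supplies this.

\begin{lemma}\label{lem:vanish}
Fix $j\ge1$. Then $t_{jn}=0$ on each side.
\end{lemma}

\begin{proof}
Put $h=\gcd(jn,k)=\gcd(j,k)$ and $k'=k/h$, so that $k'\asymp n$. The number
$t_{jn}$ is an integer of the field of $2k$-th roots of unity, and its conjugates
are the $t_{ajn}$ with $a\in(\Z/2k)^\times$. As $a$ varies, $ajn$ runs modulo $k$
equally often through the numbers $hr$ with $1\le r\le k'$ and $\gcd(r,k')=1$. So
if $t_{jn}\neq0$, taking the norm gives
\begin{equation}\label{eq:liouville}
  \prod_{\substack{1\le r\le k'\\ \gcd(r,k')=1}}|t_{hr}|\ \ge\ 1 .
\end{equation}
By inclusion--exclusion, $0.16\,\varphi(k')+O(\tau(k'))$ of these $r$ lie in
$[0.42k',0.58k']$. Moreover $\varphi(k')=n|b|^{o(1)}$. So $\mathsf H(-71)$ shows
that at least $\varphi(k')/10$ of the factors are at most $|b|^{-70}$. All factors
are at most $k\le|b|^6$. The product is therefore at most $|b|^{-\varphi(k')}$,
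which contradicts \eqref{eq:liouville}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
By Lemma~\ref{lem:param},
\[
  \sum_{\substack{g(x)=0\\ x\text{ large}}}u(x)
  =\sum_{j\ge1}\Phi_j\varrho^{-jn}t_{jn},
  \qquad|\Phi_j|\varrho^{-jn}\le(16/|b|)^j ,
\]
the estimate coming from \eqref{eq:ratio}. The terms with $j\le12$ vanish, by
Lemma~\ref{lem:vanish}. So the sum is $O(n|b|^{-13})$. In Case I the other side
gives the same bound for the sum over the small roots. In Case II that bound
follows from $|u(x)|\ll(|b|-1)^{-k/m}$. Hence $U(g)\ll n^2|b|^{-13}$, which tends
to $0$ by \eqref{eq:nu}. This contradicts Lemma~\ref{lem:norm}.
\end{proof}

\section{Powers of a root}\label{sec:powers}

From now on $c=1$, $k>m$, and $f=x^n+bx^m+1$ is irreducible. Let $\alpha$ be a root
of $f$, and put $K=\Q(\alpha)$. By Capelli's theorem \cite[\S2.1]{Schinzel2000},
$f(x^q)$ is reducible if and only if
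\begin{equation}\label{eq:capelli}
  \alpha\in K^p\ \text{ for a prime }p\mid q,\qquad\text{or}\qquad
  4\mid q\ \text{ and }\ \alpha\in-4K^4 .
\end{equation}
Here $K^p$ is the set of $p$-th powers in $K$.

\begin{lemma}\label{lem:square}
$\alpha\notin K^2$ and $\alpha\notin-4K^4$.
\end{lemma}

\begin{proof}
Suppose that $\alpha=\theta^2$ with $\theta\in K$, and let $g$ now be the minimal
polynomial of $\theta$. Then $f(x^2)=(-1)^ng(x)g(-x)$. The constant terms show that
$n$ is even, so $m$ is odd. Reducing modulo $2$ gives $g=f+2h$ with $h\in\Z[x]$.
Since $h(x)f(-x)+h(-x)f(x)\equiv0\pmod2$, it follows that
\[
  f(x^2)\equiv f(x)f(-x)=(x^n+1)^2-b^2x^{2m}\pmod4 .
\]
As $n\neq2m$, the coefficient of $x^n$ is $0$ on the left and $2$ on the right. So
$\alpha\notin K^2$.

If $\alpha\in-4K^4$, then its norm $(-1)^n$ lies in $(-4)^n\Q^4$, so $n$ is even.
Then $-\alpha$ is a square in $K$ and a root of $x^n-bx^m+1$. The first part
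excludes this.
\end{proof}

\begin{proposition}\label{prop:padic}
Suppose that $\alpha=\theta^p$ with $\theta\in K$ and $p$ odd. Then $p\ll L$ and
$n\ll L$.
\end{proposition}

\begin{proof}
The unit $\theta$ generates $K$, and it is not conjugate to $1/\theta$, by
Lemma~\ref{lem:roots}(iii). Lemma~\ref{lem:smyth} gives $1.32^p<\Mah(f)<|b|+1$, so
$p\ll L$. If $p\ge k$, then $n<2p\ll L$. Assume therefore that $p<k$.

\emph{Step 1: $p\nmid n$ and $p^2\mid b$.} Put $S_r=\Tr_{K/\Q}\alpha^r$. Expanding
$-\log(1+bz^k+z^n)$ gives, for $r\ge1$,
\begin{equation}\label{eq:waring}
  S_r=r\sum_{\substack{i,j\ge0\\ in+jk=r}}
      \frac{(i+j-1)!}{i!\,j!}\,(-1)^i(-b)^j .
\end{equation}
In particular $S_k=-kb$, and $S_r=0$ for the other $r$ with $0<r<n$. If $r=in+jk$
with $0\le i,j\le p$, then this is the only term in \eqref{eq:waring}, because
$\gcd(n,k)=1$ and $p<k$. Lemma~\ref{lem:gauss}, applied to $\theta$, gives
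\begin{equation}\label{eq:wieferich}
  S_{rp}\equiv S_r\pmod{p^{2+v_p(r)}} .
\end{equation}

The congruence $in+jk\equiv0\pmod p$ has a nonzero solution with $0\le i,j<p$.
Replacing it by $(p-i,p-j)$ if necessary, we may assume that $i+j\le p$. Put
$r=(in+jk)/p$. Then $0<r<n$, and $r\neq k$ by the uniqueness just noted. So
$S_r=0$, whereas $S_{rp}$ is $rp\,b^j$ times a $p$-adic unit. By
\eqref{eq:wieferich}, $p\mid b^j$. Thus $j\ge1$ and $p\mid b$. If $p$ divided $n$,
we could have chosen $(i,j)=(1,0)$; so $p\nmid n$. Next, $S_{kp}=k(-b)^p$. So
\eqref{eq:wieferich} with $r=k$ gives $b^p\equiv b\pmod{p^2}$, and hence
$e:=v_p(b)\ge2$.

\emph{Step 2: a $p$-adic expansion.} Let $\Psi\in1+z\Q[[z]]$ be the solution of
$\Psi^{pn}=1+z\Psi^{pm}$. By Lagrange inversion,
$\Psi(z)^r=\sum_{j\ge0}C_j(r)z^j$, where
\[
  C_j(r)=\frac1{j!}\cdot\frac r{pn}
         \prod_{i=1}^{j-1}\Bigl(\frac r{pn}+\frac{jm}n-i\Bigr)\qquad(j\ge1).
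\]
If $p\nmid r$, then $v_p(C_j(r))=-j-v_p(j!)$. Since $v_p(j!)\le j/2$, we get
\begin{equation}\label{eq:val}
  j\bigl(e-\tfrac32\bigr)\le v_p\bigl(C_j(r)b^j\bigr)\le j(e-1).
\end{equation}
Let $F$ be the extension of $\Q_p$ generated by the $2n$-th roots of unity. It is
unramified. For $\omega\in F$ with $\omega^n=-1$, the series
$\theta_\omega=\omega\Psi(b\omega^{pm})$ converges in $F$, by \eqref{eq:val}. The
equation for $\Psi$ shows that $f(\theta_\omega^p)=0$. The numbers
$\theta_\omega^p\equiv\omega^p$ are distinct modulo $p$, so they are all the roots
of $f$. As $F$ contains no nontrivial $p$-th root of unity, the $\theta_\omega$ are
the images of $\theta$ under the $n$ embeddings $K\to F$.

Choose $1\le r\le2n$ with $r\equiv pm\pmod n$ and $p\nmid r$. Since
$\gcd(pm,n)=1$, summing over $\omega$ gives
\[
  \Tr_{K/\Q}\theta^r=n\sum_{j\equiv-1\ (\mathrm{mod}\ n)}\pm\,C_j(r)\,b^j .
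\]
By \eqref{eq:val}, the term $j=n-1$ has valuation between $(n-1)/2$ and
$(n-1)(e-1)$. Every later term has valuation at least
$(2n-1)(e-\frac32)>(n-1)(e-1)$. So the trace is a nonzero integer whose $p$-adic
valuation is at least $(n-1)/2$. By Lemma~\ref{lem:roots}(i),
\[
  3^{(n-1)/2}\le|\Tr_{K/\Q}\theta^r|\le n(|b|+1)^{2n/(pk)}\le n(|b|+1)^{4/3}.
\]
Hence $n\ll L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Passing to $f^\vee$ if necessary, we may assume $k>m$. For large $|b|$ the
polynomial $f$ is irreducible, by Theorem~\ref{thmA}. If $f(x^q)$ is reducible,
then \eqref{eq:capelli} and Lemma~\ref{lem:square} show that $\alpha\in K^p$ for an
odd prime $p\mid q$. Proposition~\ref{prop:padic} gives the two bounds.
\end{proof}

\section{The discriminant}\label{sec:abc}

For a positive integer $N$, let $\rad N$ be the product of the primes dividing $N$.
The following statement is the only input to Theorem~\ref{thmC} that has not been
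used above. See Remark~\ref{rem:status} for its status.

\begin{theorem}[The $abc$ inequality, \cite{abc}]\label{thm:abc}
For every $\epsilon>0$ there is a constant $K_\epsilon$ such that all coprime
positive integers $A,B,C$ with $A+B=C$ satisfy
$C\le K_\epsilon(\rad ABC)^{1+\epsilon}$.
\end{theorem}

We keep the notation of \S\ref{sec:powers}. If $\alpha$ is a $p$-th power, then
$\disc f$ has a large square factor, as the next lemma shows.

\begin{lemma}\label{lem:rad}
Suppose that $\alpha=\theta^p$ with $\theta\in K$. Then
\[
  (\rad|\disc f|)^2\le n^n(|b|+1)^{n/p}\,|\disc f| .
\]
Moreover $(n,p)\neq(3,3)$.
\end{lemma}

\begin{proof}
Let $g$ be the minimal polynomial of $\theta$, and let $\theta_1,\dots,\theta_n$ be
its roots. Since $\Z[\alpha]\subset\Z[\theta]$, we have $\disc f=I^2\disc g$ with
$I$ a positive integer. So
\[
  (\rad|\disc f|)^2\le I^2(\disc g)^2=|\disc f|\,|\disc g| .
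\]
As $\theta$ is a unit, $|\disc g|=|\det(\theta_i^{\,j})|^2$, where $j$ runs from
$-m$ to $k-1$. By Lemma~\ref{lem:roots}(i), $|\theta_i^{\,j}|$ is at most
$(|b|+1)^{j/(pk)}$ for $j\ge0$ and at most $(|b|+1)^{|j|/(pm)}$ for $j<0$. These
exponents add up to $n/(2p)$. Hadamard's inequality therefore gives
$|\disc g|\le n^n(|b|+1)^{n/p}$.

If $n=p=3$, then $f=x^3+bx+1$ and $g=x^3-Ax^2+Bx+1$ with $A,B\in\Z$. So
$0=\Tr_{K/\Q}\theta^3=A^3-3AB-3$. This forces $3\mid A$, and then $9\mid3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Suppose that the theorem is false. By the proof of Theorem~\ref{thmB}, there is a
sequence of irreducible $f$ as in \S\ref{sec:powers}, with $|b|\to\infty$, such
that $\alpha\in K^p$ for an odd prime $p$ and $n\ll L$. In particular
$n^n=|b|^{o(n)}$.

By \eqref{eq:disc}, one of the positive integers $n^n$, $m^mk^k|b|^n$ and
$|\disc f|$ is the sum of the other two. Their greatest common divisor is at most
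$n^n$. Divide by it, and apply Theorem~\ref{thm:abc} with $\epsilon=1/15$. With
\eqref{eq:disc} and Lemma~\ref{lem:rad}, this gives
\[
  n^{-n}|b|^n\ll\bigl(n^3|b|\rad|\disc f|\bigr)^{16/15}
  \le\Bigl(|b|^{\,1+n/2+n/(2p)+o(n)}\Bigr)^{16/15}.
\]
Taking logarithms and dividing by $nL$, we obtain
\[
  1\le\frac{16}{15}\Bigl(\frac1n+\frac12+\frac1{2p}\Bigr)+o(1).
\]
But $n\ge3$, $p\ge3$ and $(n,p)\neq(3,3)$, so the expression in parentheses is at
most $14/15$. Since $16\cdot14<15^2$, this is a contradiction.
\end{proof}

\begin{remark}
The proof needs Theorem~\ref{thm:abc} only for a single exponent
$1+\epsilon<15/14$, and only for the triples arising from \eqref{eq:disc} with
$n\ll\log|b|$.
\end{remark}

\end{document}
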